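\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathscr H}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\title[Carleson measures for Dirichlet series]{Carleson measures and Fej\'er--Riesz inequalities for Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Perfekt's Fej\'er--Riesz inequality for $\HH^1$ to all Hardy spaces $\HH^q$ of Dirichlet series, $0<q<\infty$, and to all measures of bounded support that satisfy Carleson's condition with an extra weight of the form $\exp(A\sqrt{x\log\log x})$, $A>2$. Here $x$ is the logarithmic depth in the Carleson square. For $q<2$ the constant $2$ is optimal. For $q<2$ we also show that
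\[
\log\sup_{\|f\|_{\HH^q}\le1}\int_0^1|f(1/2+\sigma+it)|^q\,dt\asymp_q\Bigl(\log\frac1\sigma\Bigr)^{1/3},\qquad\sigma\to0^+.
\]
Finally, we extend Sun's Hardy inequality from $q=1$ to $0<q\le2$.
\end{abstract}
\maketitle

\section{Introduction}

For a bounded interval $I\subset\mathbb R$, let $Q(I)=\{\sigma+it:0<\sigma\le|I|,\ t\in I\}$. By Carleson's theorem, the Hardy space $H^q$ of the right half-plane embeds in $L^q(\mu)$ exactly when
\begin{equation}\label{eq:box}
\mu(Q(I))\lesssim|I|,
\end{equation}
whatever the value of $0<q<\infty$. Up to its constant, the Fej\'er--Riesz inequality is the case of length measure on a ray. Its companion for coefficients is the inequality
\begin{equation}\label{eq:classicalHL}
\sum_{n\ge0}(n+1)^{q-2}|\hat g(n)|^q\lesssim_q\|g\|_{H^q(\TT)}^q,\qquad0<q\le2,
\end{equation}
of Hardy and Littlewood; see \cite{Duren}.

For the Hardy spaces $\HH^q$ of Dirichlet series, the corresponding question is which positive measures $\mu$ on $R=Q([0,1])$ satisfy
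\begin{equation}\label{eq:embedding}
\int_R|f(1/2+u)|^q\,d\mu(u)\lesssim\|f\|_{\HH^q}^q.
\end{equation}
Olsen and Saksman \cite{OS} showed that \eqref{eq:box} is necessary, and that its sufficiency is equivalent to the local embedding of $\HH^q$ in $L^q$ on the line $\Re s=1/2$. That embedding holds for $q=2$ \cite{HLS}, and was recently proved for all $q>2$ by Chen, Fang, Guo, Hou, Shao and Zhou \cite{Chen}. For $q<2$ it fails, by the work of Harper \cite{Harper}. Allu and Mondal \cite{AM} deduced that $\HH^q$ is then not even locally contained in the Nevanlinna class. Describing the measures that satisfy \eqref{eq:embedding} for $q<2$ is Problem~2.2 of Saksman and Seip \cite{SS}.

Despite these negative results, Perfekt \cite{Perfekt} proved the Fej\'er--Riesz inequality
\begin{equation}\label{eq:FR}
\int_0^1|f(1/2+\sigma)|\,d\sigma\lesssim\|f\|_{\HH^1},
\end{equation}
and used it to bound $|\sum_{n\ge2}a_n/(\sqrt n\log n)|$ for $f=\sum a_nn^{-s}\in\HH^1$. Sun \cite{Sun} then obtained the stronger estimate
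\begin{equation}\label{eq:Sun}
\sum_{n\ge1}\frac{|a_n|}{\sqrt n\log(1+P^+(n))}\lesssim\|f\|_{\HH^1},
\end{equation}
where $P^+(n)$ is the largest prime factor of $n$ and $P^+(1)=1$.

We show that \eqref{eq:FR} is a special case of a Carleson embedding theorem valid for all exponents, and we determine how much \eqref{eq:box} has to be strengthened for such a theorem to hold.

Our notation is standard. Points $z=(z_p)$ of $\TT^\infty$ are indexed by the primes, $n\mapsto z(n)$ is the completely multiplicative extension of $z$, and $m$ is Haar measure. We write $\EE$ for integration against $m$. A Dirichlet polynomial $f=\sum a_nn^{-s}$ has Bohr lift $F(z)=\sum a_nz(n)$, and $\|f\|_{\HH^q}^q=\EE|F|^q$. The completion $\HH^q$ is a space of Dirichlet series on which the coefficients, and the values at points of $\Re s>1/2$, are continuous functionals. By Fatou's lemma, all our upper bounds therefore need only be proved for polynomials.

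For $x\ge0$ and $A\ge0$, put $h(x)=\sqrt{(x+16)\log\log(x+16)}$ and
\[
[\mu]_A=\sup_I\frac1{|I|}\int_{Q(I)}\exp\Bigl(A\,h\Bigl(\log\frac{|I|}{\Re u}\Bigr)\Bigr)\,d\mu(u).
\]
Thus \eqref{eq:box} says that $[\mu]_0<\infty$.

\begin{theorem}\label{thm:main}
For each $A>2$ there is a constant $C_A$ such that
\[
\int_R|f(1/2+u)|^q\,d\mu(u)\le C_A[\mu]_A\|f\|_{\HH^q}^q
\]
for all positive measures $\mu$ on $R$, all $0<q<\infty$ and all $f\in\HH^q$.

For each $0\le A<2$ there is a measure $\mu$ on $R$ with $[\mu]_A<\infty$ such that \eqref{eq:embedding} fails for every $0<q<2$.
\end{theorem}

The threshold comes from the law of the iterated logarithm, as does the similar gauge in Makarov's theorem on harmonic measure \cite{Makarov}. For length measure on $(0,1]$ we have $[\mu]_A\le\int_0^\infty e^{Ah(x)-x}\,dx<\infty$, so \eqref{eq:FR} holds for every exponent with one and the same constant. Two stronger classical theorems, due to Hardy--Littlewood and to Duren, also carry over.

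\begin{corollary}\label{cor:classical}
Let $0<q<\varrho\le\infty$. Then
\begin{equation}\label{eq:mixed}
\int_0^1\sigma^{-q/\varrho}\,\|f(1/2+\sigma+i\,\cdot\,)\|_{L^\varrho(0,1)}^q\,d\sigma\lesssim_{q,\varrho}\|f\|_{\HH^q}^q.
\end{equation}
If $\varrho<\infty$ and $\mu$ is a positive measure on $R$, then $f\mapsto f(1/2+\cdot\,)$ is bounded from $\HH^q$ to $L^\varrho(\mu)$ if and only if $\mu(Q(I))\lesssim|I|^{\varrho/q}$.
\end{corollary}

Our second theorem measures the failure of the local embedding. Let
\[
M_q(\sigma)=\sup_{\|f\|_{\HH^q}\le1}\int_0^1|f(1/2+\sigma+it)|^q\,dt.
\]
For $q<2$, Harper's theorem gives $M_q(\sigma)\gtrsim_q(\log(1/\sigma))^{q/4}$; see \cite{AM}. The earlier upper bounds known to us, such as those given by the Bergman space embeddings in \cite{BB}, are powers of $1/\sigma$. The true growth lies strictly in between.

\begin{theorem}\label{thm:means}
Let $0<q<2$. There are a constant $c_q>0$ and an absolute constant $C$ such that, for all sufficiently small $\sigma>0$,
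\[
\exp\bigl(c_q(\log(1/\sigma))^{1/3}\bigr)\le M_q(\sigma)\le\exp\bigl(C(\log(1/\sigma))^{1/3}\bigr).
\]
The lower bound remains true if the mean of $|f|^q$ over $0\le t\le1$ is replaced by its geometric mean.
\end{theorem}

Lastly, we prove a counterpart of \eqref{eq:classicalHL}. Define $d_\alpha$ by $\zeta(s)^\alpha=\sum d_\alpha(n)n^{-s}$.

\begin{theorem}\label{thm:HL}
For $0<q\le2$ and $f=\sum a_nn^{-s}\in\HH^q$,
\[
\sum_{n\ge1}\frac{|a_n|^q\,d_{2/q}(n)^{1-q}}{n^{1-q/2}\,\bigl(\log(1+P^+(n))\bigr)^{2/q-1}}\lesssim_q\|f\|_{\HH^q}^q.
\]
The exponent $2/q-1$ cannot be decreased.
\end{theorem}

The case $q=1$ is \eqref{eq:Sun}, and our proof adapts Sun's method. Theorems~\ref{thm:main} and~\ref{thm:means} do not use that method. We do not decide the case $A=2$ of Theorem~\ref{thm:main}, and a condition that is both necessary and sufficient for \eqref{eq:embedding} when $q<2$ remains to be found.

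\section{Proof of Theorem~\ref{thm:main}}

The prime number theorem gives
\begin{equation}\label{eq:primes}
\sum_{x<\log p\le y}\frac1p=\log\frac yx+O(x^{-2}),\qquad\sum_{\log p\le x}\frac{\log p}p\lesssim x,\qquad\frac13\le x\le y.
\end{equation}
If $\Re s\ge0$ and $1/x\le|s|\le3$, then partial summation followed by an integration by parts yields
\begin{equation}\label{eq:cancel}
\sum_{x<\log p\le y}p^{-1-s}=\int_x^ye^{-s\xi}\,\frac{d\xi}\xi+O(1)=O(1).
\end{equation}
We will also use
\begin{equation}\label{eq:mgf}
\EE\,e^{2\Re(cz_p)}=\sum_{k\ge0}\frac{|c|^{2k}}{(k!)^2}\le e^{|c|^2},\qquad c\in\mathbb C.
\end{equation}

We begin with the positive statement. Fix a Dirichlet polynomial $f$ with Bohr lift $F$. By monotone convergence, we may assume that $\mu$ is a nonzero finite measure on $R_\delta=\{u\in R:\Re u\ge\delta\}$ for some $\delta>0$. Choose $P\ge e^{1/\delta}$ exceeding all primes that occur in $f$. We work on the torus $\TT^d$ whose coordinates are indexed by the primes $p\le P$. No constant will depend on $f$, $\delta$ or $P$.

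For $u=\sigma+it\in R_\delta$ let $r(u)=(r_p)=(p^{-1/2-u})$, so that $F(r(u))=f(1/2+u)$. The Poisson kernel and the M\"obius map of this point are
\[
\Pi_u(z)=\prod_{p\le P}\frac{1-|r_p|^2}{|1-\bar r_pz_p|^2},\qquad T_u(w)=\Bigl(\frac{r_p+w_p}{1+\bar r_pw_p}\Bigr)_{p\le P}.
\]
The image of $m$ under $T_u$ is $\Pi_u\,dm$. For integers $0\le k\le k_u:=\lfloor\log(3/\sigma)\rfloor$, set
\[
\cP_k=\{p\le P:\log p>e^{-k}/\sigma\},\qquad R_{u,k}=\{v\in R_\delta:\sigma e^k\le|u+\bar v|<\sigma e^{k+1}\}.
\]
The sets $R_{u,k}$ partition $R_\delta$. Applying \eqref{eq:primes} to the primes with $\log p\le1/\sigma$ and \eqref{eq:cancel} to the others, we find that
\begin{equation}\label{eq:variance}
\sum_{p\in\cP_k}|r_p|^2=k+O(1).
\end{equation}

We take from \cite{Perfekt} the idea of localizing point evaluation to $T_u(D)$, where $D$ is invariant under the diagonal rotations $w\mapsto e^{i\vartheta}w$ and is defined by linear and quadratic sums. Our constraints form a barrier for a random walk, as in \cite{Harper}.

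\begin{definition}\label{def:D}
Let $S_k(w)=\sum_{p\in\cP_k}\bar r_pw_p$ and $S_k'(w)=\sum_{p\in\cP_k}(\bar r_pw_p)^2$. For a real sequence $y=(y_k)$, put
\[
D_u(y)=\{w\in\TT^d:2|S_k(w)|+|S'_k(w)|\le y_k\text{ for }0\le k\le k_u\}
\]
and $E_u(y)=T_u(D_u(y))$.
\end{definition}

Seen from a distant point $v$, the set $E_u(y)$ has small harmonic measure.

\begin{lemma}\label{lem:harmonic}
If $v\in R_{u,k}$, then $\int_{E_u(y)}\Pi_v\,dm\lesssim e^{y_k-k}$.
\end{lemma}

\begin{proof}
Let $\Pi_u^{(k)}$ be the product of the factors of $\Pi_u$ with $p\in\cP_k$. By Taylor expansion and \eqref{eq:variance},
\[
\log\Pi_u^{(k)}(T_uw)=\sum_{p\in\cP_k}\log\frac{|1+\bar r_pw_p|^2}{1-|r_p|^2}=k+2\Re S_k(w)-\Re S_k'(w)+O(1).
\]
Hence $\ind_{E_u(y)}\lesssim e^{y_k-k}\Pi_u^{(k)}$. With $c_p=p^{-1-u-\bar v}$, the Fourier expansion of the Poisson kernel gives
\[
\int\Pi_u^{(k)}\Pi_v\,dm=\prod_{p\in\cP_k}\frac{1-|c_p|^2}{|1-c_p|^2}\lesssim\exp\Bigl(2\Re\sum_{p\in\cP_k}c_p\Bigr).
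\]
This is bounded by \eqref{eq:cancel}, because $\sigma e^k\le|u+\bar v|\le3$.
\end{proof}

The proof in \cite{Perfekt} rests on the bounded overlap of the localizing sets. We replace that step by an averaging argument, for which Lemma~\ref{lem:harmonic} suffices. The finite form of inequality \eqref{eq:partition} below is known in the theory of pairwise comparison matrices.

\begin{lemma}\label{lem:key}
Let $A\ge0$ and $B>0$. Suppose that for each $u\in R_\delta$ there is a sequence $y$ with
\[
\sum_{k=0}^{k_u}e^{y_k-Ah(k)}\le B\,m(D_u(y))^2.
\]
Then $\int|f(1/2+u)|^q\,d\mu(u)\lesssim B[\mu]_A\|f\|_{\HH^q}^q$ for all $q>0$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $d\lambda(v)=d\mu(v)/\Re v$. For $u,v\in R_\delta$, define positive continuous functions on $\TT^d$ by
\[
\Gamma(u,v)=\frac{(\Re v)\,\Pi_v\exp\bigl(Ah(\log\frac{|u+\bar v|}{\Re v})\bigr)}{(\Re u)\,\Pi_u\exp\bigl(Ah(\log\frac{|u+\bar v|}{\Re u})\bigr)},\qquad W_u=\int\Gamma(u,v)\,d\lambda(v).
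\]
Since $\Gamma(u,v)\Gamma(v,u)=1$, we have
\[
\int\frac{d\lambda(u)}{W_u}=\frac12\iint\Bigl(\frac{\Gamma(u,v)}{W_u^2}+\frac{\Gamma(v,u)}{W_v^2}\Bigr)d\lambda(u)\,d\lambda(v)\ge\Bigl(\int\frac{d\lambda(u)}{W_u}\Bigr)^2.
\]
Therefore
\begin{equation}\label{eq:partition}
\int\frac{d\lambda(u)}{W_u(z)}\le1,\qquad z\in\TT^d.
\end{equation}

Now fix $u=\sigma+it$, and write $D=D_u(y)$ and $E=E_u(y)$. Let $I_k$ be the interval of length $6\sigma e^k$ centered at $t$. If $v\in R_{u,k}$, then $v\in Q(I_k)$ and $\sigma e^k\le|u+\bar v|\le|I_k|$. As $h$ is increasing, Lemma~\ref{lem:harmonic} gives
\begin{equation}\label{eq:W}
\int_EW_u\Pi_u\,dm\lesssim\sum_{k=0}^{k_u}\frac{e^{-Ah(k)}}\sigma\,e^{y_k-k}\,|I_k|\,[\mu]_A\le6B[\mu]_A\,m(D)^2.
\end{equation}

On $\TT^d$, the function $\log(|F|^q/\Pi_u)\circ T_u$ agrees with
\[
H(w)=q\log|F(T_uw)|-2\sum_{p\le P}\log|1+\bar r_pw_p|+\sum_{p\le P}\log(1-|r_p|^2).
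\]
For $w\in\TT^d$, the function $\xi\mapsto H(\xi w)$ is subharmonic near the closed unit disc. Since $D$ is invariant under diagonal rotations, the mean of $H$ over $D$ is at least $H(0)$. Moreover,
\[
e^{H(0)}\ge\frac{|f(1/2+u)|^q}{\zeta(1+2\sigma)}\ge\frac23\,\sigma|f(1/2+u)|^q.
\]
Apply Jensen's inequality for the probability measure $d\nu=\ind_E\Pi_u\,dm/m(D)$, and then \eqref{eq:W}:
\begin{align*}
\frac23\,\sigma|f(1/2+u)|^q&\le\exp\int\log\frac{|F|^q}{\Pi_u}\,d\nu\le\int\frac{|F|^q}{\Pi_uW_u}\,d\nu\int W_u\,d\nu\\
&\lesssim B[\mu]_A\int\frac{|F|^q}{W_u}\,dm.
\end{align*}
It remains to integrate against $d\lambda(u)$ and use \eqref{eq:partition}.
\end{proof}

The barrier is supplied by the usual proof of the upper half of the law of the iterated logarithm.

\begin{lemma}\label{lem:LIL}
For each $A'>2$ there is a constant $C'$, depending only on $A'$, such that $m(D_u(y))\ge1/2$ for $y_k=A'h(k)+C'$ and all $u\in R_\delta$.
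\end{lemma}

\begin{proof}
By Kolmogorov's inequality, $m(\max_k|S'_k|>2)\le\frac14\sum_pp^{-2}<\frac14$. Choose $\rho>1$ with $4\rho^3<(A')^2$, and a finite set $\Xi\subset\TT$ such that $|S|\le\rho\max_{\xi\in\Xi}\Re(\xi S)$ for all $S\in\mathbb C$. Doob's inequality for the exponentials of $\Re(\xi S_k)$, together with \eqref{eq:mgf} and \eqref{eq:variance}, gives
\[
m\Bigl(\max_{k\le\min(x,k_u)}|S_k|>a\Bigr)\le|\Xi|\exp\Bigl(-\frac{a^2}{\rho^2(x+C_1)}\Bigr),\qquad a,x>0,
\]
where $C_1$ is absolute. Group the indices according to $\rho^j\le k+1<\rho^{j+1}$. For $C\ge0$, the set where $2|S_k|>A'h(k)+C$ for some $k$ then has measure at most
\[
|\Xi|\sum_{j\ge0}\exp\Bigl(-\frac{(A'h(\rho^j-1)+C)^2}{4\rho^2(\rho^{j+1}+C_1)}\Bigr).
\]
For $C=0$ the $j$th term is $j^{-(A')^2/(4\rho^3)+o(1)}$, so the series converges. By dominated convergence, the bound is below $1/4$ for large $C$. Take $C'=C+2$.
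\end{proof}

Given $A>2$, choose $2<A'<A$. Since $\sum_ke^{-(A-A')h(k)}<\infty$, Lemmas~\ref{lem:key} and~\ref{lem:LIL} prove the first statement of Theorem~\ref{thm:main}.

\medskip

For the second statement we need test functions. Given a finite set $\cP$ of primes and $t\in\mathbb R$, let
\[
X(t)=\sum_{p\in\cP}z_pp^{-1/2+it},\qquad g_t(z)=\frac{e^{X(t)}}{(\EE\,e^{2\Re X(t)})^{1/2}},\qquad G(t)=|g_t|^2.
\]
The positive powers of $g_t$ are entire functions of finitely many variables, and hence Bohr lifts of elements of every $\HH^q$. The process $G$ is stationary in $t$, and $\EE G(t)=1$. By \eqref{eq:mgf}, $\log\EE\,e^{2\Re X(t)}=\sum_{p\in\cP}(p^{-1}+O(p^{-2}))$. Evaluating at $z_p=p^{-1/2-u}$, we obtain
\begin{equation}\label{eq:value}
\log|g_t(r(u))|^2=\sum_{p\in\cP}\Bigl(\frac1p+O\Bigl(\frac1{p^2}+|u-it|\frac{\log p}p\Bigr)\Bigr),\qquad\Re u>0.
\end{equation}

Let $\PP^*$ be the tilted probability measure $G(0)\,dm$, with expectation $\EE^*$; compare \cite{Harper}. We have $\log G(0)=\sum_{p\in\cP}\xi_p$, where $\xi_p$ is the logarithm of the factor that depends on $z_p$. The $\xi_p$ are independent under $\PP^*$. Differentiating the logarithm of the series in \eqref{eq:mgf} gives
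\begin{equation}\label{eq:tilt}
|\xi_p|\lesssim p^{-1/2},\qquad\EE^*\xi_p=\frac1p+O(p^{-2}),\qquad\operatorname{Var}^*\xi_p=\frac2p+O(p^{-2}).
\end{equation}

\begin{lemma}\label{lem:osc}
Let $0<\ell\le1$, and suppose that $\log p\le1/\ell$ for all $p\in\cP$. Then $\Omega=\sup_{0\le t\le\ell}G(t)/G(0)$ satisfies $\EE^*\Omega^4\lesssim1$. In particular, $\EE\sup_JG\lesssim1$ for every interval $J$ of length $\ell$.
\end{lemma}

\begin{proof}
By convexity,
\[
\Omega^4\le\exp\Bigl(8\int_0^\ell|\Re X'(t)|\,dt\Bigr)\le\frac1\ell\int_0^\ell\sum_\pm e^{\pm8\ell\Re X'(t)}\,dt.
\]
By \eqref{eq:mgf} and \eqref{eq:primes},
\[
\EE^*e^{\pm8\ell\Re X'(t)}\lesssim\exp\sum_{p\in\cP}\frac{(1+4\ell\log p)^2-1}p\lesssim1.\qedhere
\]
\end{proof}

We combine test functions by a standard randomization. Let $F_\epsilon=\sum_{t\in\Lambda}\epsilon_tF_t$ be a finite sum, with independent coefficients $\epsilon_t$ uniformly distributed on $\TT$. For $q\le2$, H\"older's inequality and subharmonicity in each $\epsilon_t$ give, respectively,
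\begin{equation}\label{eq:random}
\EE_\epsilon\|F_\epsilon\|_q^q\le\EE\Bigl(\sum_{t\in\Lambda}|F_t|^2\Bigr)^{q/2},\qquad\EE_\epsilon\log|F_\epsilon(r)|\ge\max_{t\in\Lambda}\log|F_t(r)|.
\end{equation}

Now fix $0\le A<A'<2$, and write $h_k=h(k\log2)$. Since $0<h'<1/3$, the integers
\[
N_k=2^{\lfloor k-A(h_k-h_0)/\log2\rfloor}\asymp2^ke^{-Ah_k}
\]
satisfy $N_0=1$ and $N_{k+1}/N_k\in\{1,2\}$. For integers $1\le K<n$, put $\sigma=2^{-n}$ and
\[
\Lambda=\Bigl\{\sigma\sum_{k=0}^{K-1}e_k2^k:e_k\in\mathbb Z,\ 0\le e_k<\frac{N_{k+1}}{N_k}\Bigr\},\qquad\mu=\sigma\sum_{t\in\Lambda}\delta_{\sigma+it}.
\]
Then $|\Lambda|=N_K$. A half-open dyadic interval of length $2^k\sigma$ contains at most $N_k$ points of $\Lambda$, and for $k\le K$ it contains either none or exactly $N_k$. It follows that $[\mu]_A\lesssim1$, uniformly in $K$ and $n$.

Let $C_q(\mu)$ be the best constant in \eqref{eq:embedding}, where $q<2$. Take $\cP=\{p:\log p\le2^n\}$ and $F_t=g_t^{2/q}$. By \eqref{eq:value} and \eqref{eq:primes}, $\sigma|F_t(r(\sigma+it))|^q\gtrsim1$. Thus \eqref{eq:random} and the inequalities of Jensen and H\"older give
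\[
N_K\lesssim C_q(\mu)\,\EE\Bigl(\sum_{t\in\Lambda}G(t)^{2/q}\Bigr)^{q/2}\le C_q(\mu)\,N_K^{q/2}\Bigl(\EE\max_\Lambda G\Bigr)^{1-q/2}.
\]
In other words,
\begin{equation}\label{eq:eta}
C_q(\mu)\gtrsim\eta^{-(1-q/2)},\qquad\eta:=N_K^{-1}\,\EE\max_\Lambda G.
\end{equation}

We claim that $\eta$ can be made arbitrarily small. For $k\le K$, factor $G=G_k^-G_k^+$, where $G_k^-$ comes from the primes with $\log p\le2^{n-k}$ and $G_k^+$ from the rest of $\cP$. For $k_0\le K$, let $\mathcal E(t)$ be the event that $G_k^+(t)\ge2^ke^{-A'h_k}$ for all $k_0\le k\le K$. Then
\[
\max_\Lambda G\le\sum_{t\in\Lambda}G(t)\ind_{\mathcal E(t)}+\sum_{k=k_0}^K2^ke^{-A'h_k}\max_\Lambda G_k^-.
\]
The set $\Lambda$ is covered by $N_K/N_k$ intervals of length $2^{k-n}$, so Lemma~\ref{lem:osc} gives $\EE\max_\Lambda G_k^-\lesssim N_K/N_k$. By stationarity,
\[
\eta\lesssim\PP^*(\mathcal E(0))+\sum_{k\ge k_0}e^{-(A'-A)h_k}.
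\]
Choose $k_0$ to make the last sum small. For fixed $K$, it follows from \eqref{eq:tilt}, \eqref{eq:primes} and Lindeberg's theorem that the $\PP^*$-distribution of $(\log G_k^+(0)-k\log2)_{k\le K}$ converges, as $n\to\infty$, to that of $(Y_k)_{k\le K}$. Here $Y$ is a random walk with centered Gaussian steps of variance $2\log2$. Hence
\[
\limsup_{n\to\infty}\PP^*(\mathcal E(0))\le\PP(Y_k\ge-A'h_k\text{ for }k_0\le k\le K).
\]
By the law of the iterated logarithm, $\liminf Y_k/h_k=-2$ almost surely. Since $A'<2$, the right-hand side tends to $0$ as $K\to\infty$. Choosing first $K$ and then $n$ proves the claim.

Take measures $\mu_j$ of the above form with $\eta\le e^{-j^2}$, and let $\mu=\sum_{j\ge1}2^{-j}\mu_j$. Then $[\mu]_A<\infty$, while \eqref{eq:eta} shows that $C_q(\mu)\ge\sup_j2^{-j}C_q(\mu_j)=\infty$ for every $q<2$. This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
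Let $\tau=\varrho/q$, with conjugate exponent $\tau'$, and fix $0<\gamma<1-1/\tau$. Note that $e^{3h(x)}\lesssim_\gamma e^{\gamma x}$. If $\psi\ge0$ on $R$ and $\|\psi(\sigma+i\,\cdot\,)\|_{L^{\tau'}(0,1)}\le1$ for all $\sigma$, then H\"older's inequality gives
\[
[\sigma^{-1/\tau}\psi\,d\sigma\,dt]_3\lesssim\sup_I\frac1{|I|}\int_0^{|I|}\Bigl(\frac{|I|}\sigma\Bigr)^{\gamma+1/\tau}d\sigma\lesssim1.
\]
Theorem~\ref{thm:main} and duality now yield \eqref{eq:mixed}.

Next suppose that $\mu(Q(I))\lesssim|I|^\tau$, and let $\psi\ge0$ have norm one in $L^{\tau'}(\mu)$. The part of $Q(I)$ where $\Re u\le2^{-j}|I|$ is a union of $2^j$ Carleson squares. Hence
\[
\int_{Q(I)}\Bigl(\frac{|I|}{\Re u}\Bigr)^\gamma\psi\,d\mu\lesssim\Bigl(\sum_{j\ge0}2^{j\gamma\tau}\,2^j\,(2^{-j}|I|)^\tau\Bigr)^{1/\tau}\lesssim|I|.
\]
Thus $[\psi\,d\mu]_3\lesssim1$, and duality gives the embedding in $L^\varrho(\mu)$. For the converse it is enough to consider $|I|\le1$. Take $t\in I$ and $\cP=\{p:\log p\le1/|I|\}$. Then $g_t^{2/q}$ has norm one, and $|g_t(r(u))|^2\gtrsim1/|I|$ on $Q(I)$ by \eqref{eq:value}.
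\end{proof}

\section{Proof of Theorem~\ref{thm:means}}

For the upper bound we use a constant barrier in Definition~\ref{def:D}. Keeping a walk of $n$ steps in a disc of radius $L$ has probability about $e^{-cn/L^2}$, while the sum in Lemma~\ref{lem:key} grows exponentially in $L$. The two costs balance at $L=n^{1/3}$.

\begin{lemma}\label{lem:smallball}
Let $L=\lceil k_u^{1/3}\rceil$. There is an absolute constant $C$ such that $m(D_u(y))\ge6^{-L-1}$ for the constant sequence $y_k=CL$.
\end{lemma}

\begin{proof}
Split $\{0,\dots,k_u\}$ into at most $L+1$ runs of at most $L^2$ consecutive integers. Assign to each run the variables $w_p$ with $p\in\cP_k\setminus\cP_{k-1}$ for some $k$ in the run, where $\cP_{-1}=\emptyset$. Let $\mathcal G_i$ be the event that, throughout the $i$th run, the contributions of its variables to $S_k$ and $S_k'$ have moduli at most $C_2L$ and $2$, respectively. By \eqref{eq:variance} and Kolmogorov's inequality, $m(\mathcal G_i)\ge1/2$ for a suitable absolute $C_2$.

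Let $Y_i$ be the total contribution of the $i$th run to the linear sum, and let $Z_i=Y_1+\dots+Y_i$, $Z_0=0$. A common rotation of the variables of this run preserves $\mathcal G_i$ and rotates $Y_i$. Conditionally on the earlier runs, there is therefore probability at least $\frac12\cdot\frac13$ that $\mathcal G_i$ occurs and $\Re(Y_i\overline{Z_{i-1}})\le-\frac12|Y_i||Z_{i-1}|$. In that case
\[
|Z_i|^2\le|Z_{i-1}|^2+|Y_i|^2-|Z_{i-1}||Y_i|\le\max(|Z_{i-1}|,|Y_i|)^2.
\]
With probability at least $6^{-L-1}$ this happens for every $i$. Then $|S_k|\le2C_2L$ and $|S_k'|\le2(L+1)$ for all $k$.
\end{proof}

Length measure $\mu$ on $\sigma+i[0,1]$ has $[\mu]_0\le1$. Lemma~\ref{lem:key} with $A=0$ thus gives
\[
M_q(\sigma)\lesssim(L^3+1)\,e^{CL}\,36^{L+1},\qquad L\asymp(\log(3/\sigma))^{1/3},
\]
which is the upper bound.

The lower bound is motivated by a result of Fang and Zeitouni \cite{FZ}, refined in \cite{MZ}: a decreasing variance lowers the maximum of branching Brownian motion at time $T$ by an amount of order $T^{1/3}$. We produce this effect by raising the functions $g_t$ of successive blocks of primes to decreasing powers. The estimate is an iteration of fractional moments, a device familiar from spin glass theory, and uses no result from those papers.

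Let $M$ be a large integer, and set
\[
\varepsilon=\frac{\log(2/q)}{2M},\qquad\rho=e^\varepsilon\le2,\qquad b=\lceil\exp(\kappa\varepsilon^{-2})\rceil,
\]
where $\kappa$ is the absolute constant of the next lemma. For $1\le j\le M$, let $g_{j,t}$ and $G_j(t)$ be the functions associated with the primes satisfying $b^{j-1}<\log p\le b^j$. Put $V_j=G_j/b$.

\begin{lemma}\label{lem:block}
If $\kappa$ is sufficiently large, then for any $b$ intervals $J$ of length $b^{-j}$,
\[
\EE\Bigl(\sum_J\sup_JV_j^\rho\Bigr)^{1/\rho^2}\le\frac12.
\]
\end{lemma}

\begin{proof}
Let $V=V_j(0)$, and let $\Omega\ge1$ be as in Lemma~\ref{lem:osc} with $\ell=b^{-j}$. Put $a=e^{\Theta/\varepsilon}$, where $\Theta\ge1$. Split the sum according to whether $V_j$ exceeds $a$ at the left endpoint of $J$. We use subadditivity of $x\mapsto x^{1/\rho^2}$ to separate the terms where it does, and Jensen's inequality for the sum of the others. By stationarity, and since $bV\,dm=d\PP^*$, the expectation in the lemma is at most
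\[
\EE^*\bigl[V^{1/\rho-1}\Omega\,\ind_{V>a}\bigr]+\Bigl(\EE^*\bigl[V^{\rho-1}\Omega^2\,\ind_{V\le a}\bigr]\Bigr)^{1/\rho^2}.
\]
The first term is $O(e^{-\Theta/2})$, because $1-1/\rho\ge\varepsilon/2$.

By \eqref{eq:tilt}, under $\PP^*$ the variable $\log V$ is a sum of independent terms with total variance $2\log b+O(1)$, and the sum of their third absolute central moments is $O(1)$. The Berry--Esseen theorem gives
\[
\PP^*(1/a\le V\le a)\lesssim\frac\Theta{\varepsilon\sqrt{\log b}}\le\frac\Theta{\sqrt\kappa}.
\]
Consider the ranges $V<1/a$ and $1/a\le V\le a$ separately. Since $\varepsilon\le\rho-1\le2\varepsilon$, Lemma~\ref{lem:osc} and the Cauchy--Schwarz inequality yield
\[
\EE^*\bigl[V^{\rho-1}\Omega^2\,\ind_{V\le a}\bigr]\lesssim e^{-\Theta}+e^{2\Theta}\,\Theta^{1/2}\kappa^{-1/4}.
\]
All constants are absolute and $1/\rho^2\ge1/4$. It suffices to take first $\Theta$ and then $\kappa$ large.
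\end{proof}

Define $\tau_j=\frac q2\rho^{2j}$ for $0\le j\le M$ and $\beta_j=\rho/\tau_j$ for $1\le j\le M$. Then $\tau_j$ increases from $q/2$ to $1$, and $1\le\beta_j\le2/q$. For $t\in\Lambda=b^{-M}\mathbb Z\cap[0,1)$, let
\[
F_t=\prod_{j=1}^M\bigl(b^{-1/2}g_{j,t}\bigr)^{\beta_j}.
\]
By \eqref{eq:primes}, the sum of $1/p$ over the $j$th block is $\log b+O(b^{-2(j-1)})$. Summing \eqref{eq:value} over the blocks, we obtain
\begin{equation}\label{eq:Fvalue}
\log|F_t(r(u))|=O_q(1)\qquad\text{if }\Re u>0\text{ and }|u-it|\le2b^{-M}.
\end{equation}

For a half-open $b$-adic interval $I\subset[0,1)$ of length $b^{-j}$, $0\le j\le M$, put
\[
Z(I)=\sum_{t\in\Lambda\cap I}\prod_{i=j+1}^MV_i(t)^{\beta_i}.
\]
We show by downward induction that $\EE Z(I)^{\tau_j}\le2^{-(M-j)\tau_j}$. For $j=M$ we have $Z(I)=1$. If $I$ has length $b^{-(j-1)}$ and $J$ runs over its $b$ children, then, as $\tau_j\le1$,
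\[
Z(I)^{\tau_j}\le\sum_JZ(J)^{\tau_j}\sup_JV_j^\rho.
\]
The variables $Z(J)$ are independent of the process $V_j$, and $\tau_{j-1}=\tau_j/\rho^2$. Jensen's inequality conditionally on $V_j$, followed by Lemma~\ref{lem:block}, gives
\[
\EE Z(I)^{\tau_{j-1}}\le2^{-(M-j)\tau_{j-1}}\,\EE\Bigl(\sum_J\sup_JV_j^\rho\Bigr)^{1/\rho^2}\le2^{-(M-j+1)\tau_{j-1}}.
\]
This completes the induction. The case $j=0$ reads $\EE(\sum_t|F_t|^2)^{q/2}\le2^{-Mq/2}$.

Let $f_\epsilon$ be the Dirichlet series with Bohr lift $\sum_t\epsilon_tF_t$. For $0<\sigma\le b^{-M}$, we conclude from \eqref{eq:random} and \eqref{eq:Fvalue} that
\[
\EE_\epsilon\Bigl(\int_0^1\log|f_\epsilon(1/2+\sigma+it)|\,dt-\log\|f_\epsilon\|_{\HH^q}\Bigr)\ge\frac{M\log2}2-O_q(1).
\]
Some choice of $\epsilon$ therefore satisfies the same lower bound. Since $\log b^M\asymp_qM^3$, for every small $\sigma$ we can take $M\asymp_q(\log(1/\sigma))^{1/3}$ with $\sigma\le b^{-M}$. This proves the lower bound for the geometric mean, and hence for $M_q(\sigma)$.

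\section{Proof of Theorem~\ref{thm:HL}}

The case $q=2$ is Parseval's identity, so let $q<2$ and $\alpha=2/q$. The scheme of this section is due to Sun \cite{Sun} for $q=1$: damping the constant term in each block of primes, a compactness lemma, and a martingale iteration.

In place of Helson's inequality we use Kulikov's theorem \cite{Kulikov}, which states that
\[
\sum_{k\ge0}|\hat g(k)|^2\binom{k+\alpha-1}k^{-1}\le\|g\|_{H^q(\TT)}^2.
\]
Applying it in one variable at a time, with Minkowski's inequality for the exponent $2/q$ as in \cite{Helson}, gives
\begin{equation}\label{eq:contractive}
\sum_n\frac{|c_n|^2}{d_\alpha(n)}\le\|g\|_q^2\qquad\text{for polynomials }g=\sum_nc_nz(n).
\end{equation}
For a polynomial $\Phi=\sum c_nz(n)$ with coefficients in a finite-dimensional Hilbert space, put
\[
\mathcal N(\Phi)^2=\frac12\|c_1\|^2+\sum_{n\ge2}\frac{\|c_n\|^2}{d_\alpha(n)}.
\]

\begin{lemma}\label{lem:gain}
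There is $\theta=\theta_q\in(0,1)$ such that, for every such $\Phi$ and $U(z)=\|\Phi(z)\|^{q/2}$,
\[
\mathcal N(\Phi)^{q/2}\le\theta y+\|(U-y)_+\|_2,\qquad y\ge0.
\]
\end{lemma}

\begin{proof}
We may assume that $\EE U^2=1$. Then $U>0$ almost everywhere, and $1\le y\,\EE U+\|(U-y)_+\|_2$ by the Cauchy--Schwarz inequality. It suffices to show that $\mathcal N(\Phi)\le1$ and $\mathcal N(\Phi)^{q/2}\,\EE U\le\theta$.

The coordinates $\Phi_i$ of $\Phi$ in an orthonormal basis satisfy $\sum_i\EE[|\Phi_i|^2U^{2-4/q}]=1$ and $\sum_i\mathcal N(\Phi_i)^2=\mathcal N(\Phi)^2$. Hence a multiple $g$ of one of them satisfies $\mathcal N(g)\ge\mathcal N(\Phi)$ and $\EE[YU^2]=1$, where $Y=|g|^2U^{-4/q}$. By Jensen's inequality, $\|g\|_q^q=\EE[Y^{q/2}U^2]\le1$. Thus \eqref{eq:contractive} gives
\[
\mathcal N(\Phi)^2+\tfrac12|g(0)|^2\le\mathcal N(g)^2+\tfrac12|g(0)|^2\le\|g\|_q^2\le1.
\]

If there were no $\theta$, we would have $\mathcal N(\Phi)\to1$ and $\EE U\to1$ along some sequence. Then $U\to1$ in $L^2$, $g(0)\to0$, $\mathcal N(g)\to1$ and $\|g\|_q\to1$. In particular,
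\[
\EE\bigl[\bigl(1+\tfrac q2(Y-1)-Y^{q/2}\bigr)U^2\bigr]\to0.
\]
By strict concavity $Y\to1$ in measure, and so $|g|\to1$ in measure. As $\|g\|_q\to1$, it follows that $|g|^q\to1$ in $L^1$. The function $\Psi(x)=\int_\TT|\xi+x|^q\,dm(\xi)$ is continuous and $O(1+x^q)$ for $x\ge0$. Consequently,
\[
\int_\TT\|\xi+g\|_q^q\,dm(\xi)=\EE\Psi(|g|)\to\Psi(1)<2^{q/2}.
\]
But \eqref{eq:contractive} gives $\|\xi+g\|_q^2\ge1-2|g(0)|+\mathcal N(g)^2\to2$ for all $\xi\in\TT$, a contradiction.
\end{proof}

Let $F=\sum a_nz(n)$ be a polynomial. For $j\ge0$, let $\EE_j$ be the conditional expectation given the variables with $\log p\le e^j$, and let $\phi_j=\EE_j|F|^{q/2}$. Put $\phi_j=0$ for $j<0$.

Fix $j\ge0$, and let $S$ be the least positive integer with $S^2>j$. The primes with $\log p\le e^j$ are partitioned into the blocks
\[
B_s=\{p:e^{j-s^2}<\log p\le e^{j-(s-1)^2}\},\qquad1\le s\le S.
\]
Let $\nu_j(n)$ be the number of these blocks that contain no prime factor of $n$, and define
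\[
\Sigma_j=\sum_{\log P^+(n)\le e^j}2^{-\nu_j(n)}\frac{|a_n|^2}{d_\alpha(n)}.
\]

Take the Hilbert norm $\mathcal N$ of $\EE_jF$ successively in the variables of $B_1,\dots,B_s$, and let $U_s$ be the result raised to the power $q/2$. Like $\phi_{j-s^2}$, it depends only on the variables with $\log p\le e^{j-s^2}$. We have $U_S=\Sigma_j^{q/4}$, and $U_0=|\EE_jF|^{q/2}\le\phi_j$ by subharmonicity. The numbers $\Delta_s=\|(U_s-\theta^s\phi_{j-s^2})_+\|_2$ thus satisfy $\Delta_0=0$ and $\Delta_S=\Sigma_j^{q/4}$.

Apply Lemma~\ref{lem:gain} in the variables of $B_s$ with $y=\theta^{s-1}\phi_{j-s^2}$, and take the $L^2$-norm in the remaining variables. This gives
\[
\Delta_s\le\|(U_{s-1}-\theta^{s-1}\phi_{j-s^2})_+\|_2\le\Delta_{s-1}+\theta^{s-1}\|\phi_{j-(s-1)^2}-\phi_{j-s^2}\|_2.
\]
By orthogonality of martingale differences, $\sum_j\|\phi_{j-(s-1)^2}-\phi_{j-s^2}\|_2^2\le(2s-1)\|F\|_q^q$. Summing over $s$ and using the triangle inequality in $\ell^2$, we get
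\begin{equation}\label{eq:Sigma}
\sum_{j\ge0}\Sigma_j^{q/2}\le\Bigl(\sum_{s\ge1}\theta^{s-1}\sqrt{2s-1}\Bigr)^2\|F\|_q^q.
\end{equation}

Let $\gamma=q/(2-q)$ and $E_s=\prod_{p\in B_s}(1-1/p)^{-\alpha}\ge1$. By \eqref{eq:primes}, $E_s\gtrsim e^{2s}$ for $s<S$. Hence
\[
\sum_{\log P^+(n)\le e^j}2^{\gamma\nu_j(n)}\frac{d_\alpha(n)}n=\prod_{s=1}^S(E_s+2^\gamma-1)\lesssim_q\prod_{s=1}^SE_s\lesssim_qe^{\alpha j}.
\]
H\"older's inequality with exponents $2/q$ and $2/(2-q)$ now gives
\[
e^{-(\alpha-1)j}\sum_{\log P^+(n)\le e^j}\frac{|a_n|^q\,d_\alpha(n)^{1-q}}{n^{1-q/2}}\lesssim_q\Sigma_j^{q/2}.
\]
Each $n$ occurs on the left for some $j$ with $e^j\lesssim\log(1+P^+(n))$. Summing over $j$ and using \eqref{eq:Sigma} proves the inequality of Theorem~\ref{thm:HL}.

To see that the exponent is optimal, take $F=\prod_{p\le x}(1-p^{-1/2}z_p)^{-\alpha}$. Then $\|F\|_q^q\asymp\log x$, and $a_n=d_\alpha(n)/\sqrt n$ when $P^+(n)\le x$. With an exponent $\beta\ge0$ in place of $\alpha-1$, the sum in the theorem is at least a constant times $(\log x)^{\alpha-\beta}$, which forces $\beta\ge\alpha-1$. Negative exponents are excluded for $q<2$ by monotonicity, and for $q=2$ by taking $f=p^{-s}$.

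\begin{thebibliography}{99}

\bibitem{AM} V.~Allu and D.~K. Mondal, \emph{Local Nevanlinna embedding for Hardy space of Dirichlet series below critical exponent}, arXiv:2610.25002.

\bibitem{BB} F.~Bayart and O.~F. Brevig, \emph{Composition operators and embedding theorems for some function spaces of Dirichlet series}, Math. Z. \textbf{293} (2019).

\bibitem{Chen} B.~Chen, X.~Fang, F.~Guo, S.~Hou, Y.~Shao and Q.~Zhou, \emph{The local embedding problem for Hardy spaces of Dirichlet series}, arXiv:2609.11560.

\bibitem{Duren} P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{FZ} M.~Fang and O.~Zeitouni, \emph{Slowdown for time inhomogeneous branching Brownian motion}, J. Stat. Phys. \textbf{149} (2012).

\bibitem{Harper} A.~J. Harper, \emph{Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi \textbf{8} (2020).

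\bibitem{HLS} H.~Hedenmalm, P.~Lindqvist and K.~Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997).

\bibitem{Helson} H.~Helson, \emph{Hankel forms and sums of random variables}, Studia Math. \textbf{176} (2006).

\bibitem{Kulikov} A.~Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022).

\bibitem{MZ} P.~Maillard and O.~Zeitouni, \emph{Slowdown in branching Brownian motion with inhomogeneous variance}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016).

\bibitem{Makarov} N.~G. Makarov, \emph{On the distortion of boundary sets under conformal mappings}, Proc. London Math. Soc. \textbf{51} (1985).

\bibitem{OS} J.-F. Olsen and E.~Saksman, \emph{On the boundary behaviour of the Hardy spaces of Dirichlet series and a frame bound estimate}, J. Reine Angew. Math. \textbf{663} (2012).

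\bibitem{Perfekt} K.-M. Perfekt, \emph{A Fej\'er--Riesz inequality for Dirichlet series}, arXiv:2609.03855.

\bibitem{SS} E.~Saksman and K.~Seip, \emph{Some open questions in analysis for Dirichlet series}, Contemp. Math. \textbf{679} (2016).

\bibitem{Sun} J.~Sun, \emph{Endpoint Hardy inequalities on the infinite torus}, arXiv:2612.09005.

\end{thebibliography}

\end{document}
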